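\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Large deviations of the extended directed landscape\\ at all upper tail speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
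\maketitle

\begin{abstract}
We prove a metric-level large deviation principle for the lengths of about $N$ disjoint paths in the directed landscape at scale $n$. It holds at speed $nN$ in the whole range $1\le N\ll n$. The case $N=1$ contains the theorem of Das, Dauvergne and Vir\'ag, and growing $N$ gives a principle at every speed strictly between $n$ and $n^2$. The rate has a closed form: it is the integral, over all slopes, of the largest gain of the metric against a linear function.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The directed landscape $\cL$, constructed in \cite{DOV}, is a random directed metric on the space-time plane and the central scaling limit in the KPZ universality class. Seen from far away it is deterministic:
\[
\cL_n(x,s;y,t):=n^{-1}\cL(nx,ns;ny,nt)\ \longrightarrow\ d(x,s;y,t):=-\frac{(y-x)^2}{t-s}.
\]
Das, Dauvergne and Vir\'ag \cite[Theorem 1.1]{DDV} proved a large deviation principle for $\cL_n$ at speed $n$. (Their $\cL_\ep$ has the law of $\cL_n$ with $n=\ep^{-3/2}$.) These deviations come from planting unusually long paths, whereas making all paths short costs order $n^2$. We show that each speed in between has a principle of its own, which is seen by routing many disjoint paths at once.

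The \textbf{extended landscape} of Dauvergne and Zhang \cite{DZ} assigns to $x_1\le\dots\le x_k$, $y_1\le\dots\le y_k$ and $s<t$ the maximal total length of $k$ paths from $(x_i,s)$ to $(y_i,t)$ that are disjoint on $(s,t)$. We record the endpoints as measures. An \textbf{input} is $u=(\alpha,s;\beta,t)$, where $s<t$ and $\alpha,\beta$ are compactly supported measures on $\R$ of the same mass $|u|$. Inputs with the same times can be added and multiplied by positive numbers. The extended landscape is defined on \textbf{integer} inputs, those given by counting measures, and $\cL(0)=0$. For $\theta\in[0,1)$, obtain an integer input $u^\theta$ by replacing each distribution function $F$ by $\lfloor F+\theta\rfloor$. Then $u=\int_0^1u^\theta d\theta$, and we set
\begin{equation}\label{e:interp}
\cL(u)=\int_0^1\cL(u^\theta)\,d\theta,\qquad \cL_{n,N}(u)=\frac1N\cL_n(Nu),\qquad d(u)=-\frac{W_2(\alpha,\beta)^2}{t-s}.
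\end{equation}
Here $W_2^2$ is the minimum of $\int(y-x)^2$ over couplings of $\alpha$ and $\beta$.

Let $B_R$ be the set of inputs with $|u|\le R$ whose supports and times lie in $[-R,R]$. With the weak topology on measures, and allowing $s=t$, it becomes a compact space. Let $\cE$ be the set of functions $e$ on inputs such that $e-d$ extends continuously to each of these compact spaces and vanishes when $s=t$ or $|u|=0$. We give $\cE$ the topology of uniform convergence on each $B_R$, and call its elements metrics. For $e\in\cE$ and $p\in\R$, put
\begin{gather*}
\ell_p(u)=p\Big(\int y\,d\beta-\int x\,d\alpha\Big)+\frac{p^2}4|u|(t-s),\qquad X_p(s,t)=\sup_{u=(\alpha,s;\beta,t)}\big(e(u)-\ell_p(u)\big),\\
\cT_{s,t}(e)=\frac12\int_\R X_p(s,t)\,dp,\qquad \cT(e)=\sup_{s<t}\cT_{s,t}(e).
\end{gather*}
We call $\cT(e)$ the \textbf{trace} of $e$.

\begin{theorem}\label{t:main}
Let $N=N_n$ be positive integers with $N/n\to0$, and suppose that either $N\equiv1$ or $N\to\infty$. Let $I=I_1$ in the first case and $I=I_\infty$ in the second, as defined in \eqref{e:rate}. For every Borel set $A\subset\cE$, as $n\to\infty$,
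\[
\exp\big((o(1)-\inf_{A^\circ}I)\,nN\big)\le\PP(\cL_{n,N}\in A)\le\exp\big((o(1)-\inf_{\bar A}I)\,nN\big).
\]
The sub-level sets of $I$ are compact, $I$ vanishes only at $d$, and
\[
I(e)=\cT(e)\qquad\text{whenever }I(e)<\infty .
\]
\end{theorem}

The range of $N$ is optimal. The variable $\cL_{n,N}(\delta_0,0;\delta_0,1)$ has the law of $n^{-2/3}$ times the average of the top $N$ Airy points, which is of order $-(N/n)^{2/3}$. So $\cL_{n,N}$ does not converge to $d$ unless $N=o(n)$.

\subsection{The rate function}

Let $H^1$ be the set of paths $\ga:[a,b]\to\R$ with $\int\ga'^2<\infty$, and write $\bar\ga(r)=(\ga(r),r)$. A \textbf{network} $\Ga$ consists of a \textbf{capacity} $\kappa>0$, countably many $H^1$ paths, and Borel functions $\rho_1\ge\rho_2\ge\dots\ge0$ on $\R^2$, the \textbf{layers}. The layers vanish off the graphs of the paths, and we require that the \textbf{cost}
\[
I(\Ga)=\frac{4\kappa}3\int_\R\sum_{x}\sum_j\rho_j(x,r)^{3/2}\,dr
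\]
is finite. The network is \textbf{finite} if it has finitely many paths and finitely many nonzero layers. Mass located at $z$ fills the layers in order, each up to capacity, so mass $m$ earns at rate $F_z(m)=\int_0^m\rho_{\lceil y/\kappa\rceil}(z)\,dy$. Define
\[
e_\Ga(u)=\sup_\eta\int_s^t\Big(\sum_xF_{(x,r)}(\eta_r\{x\})-\int\ga'(r)^2\,d\eta(\ga)\Big)dr .
\]
The supremum is over measures $\eta$ on $H^1$ paths whose marginals $\eta_r$ satisfy $\eta_s=\alpha$ and $\eta_t=\beta$. By H\"older's inequality,
\begin{equation}\label{e:holder}
0\le e_\Ga(u)-d(u)\le\big(\tfrac34I(\Ga)\big)^{2/3}\big(|u|(t-s)\big)^{1/3}.
\end{equation}
We will see that $e_\Ga\in\cE$. The rate functions are
\begin{equation}\label{e:rate}
I(e)=\inf\Big\{\liminf_{k\to\infty} I(\Ga_k):\ \Ga_k\text{ finite networks},\ e_{\Ga_k}\to e\Big\},
\end{equation}
with capacity $1$ for $I_1$ and arbitrary capacities for $I_\infty$. For $I_1$ no limit is needed.

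\begin{theorem}\label{t:structure}
We have $I_1(e)<\infty$ if and only if $e=e_\Ga$ for a network $\Ga$ of capacity $1$. In that case $I_1(e)=I(\Ga)$.
\end{theorem}

Each layer $\rho_j$ is the temporal density of a planted network measure $\mu_j$ in the sense of \cite{DDV}, and $I_1=\frac43\sum_j\mathcal K(\mu_j)$, where $\mathcal K$ is their Kruzhkov entropy. On single-path inputs $e_\Ga$ is their metric $e_{\mu_1}$. So the principle in \cite[Theorem 1.1]{DDV} is the contraction of the case $N=1$ to single paths. For $I_\infty$ we have a closed formula for the value, but we describe the set of finite-rate metrics only through the limits in \eqref{e:rate}.

\subsection*{Applications and the proof}

Section \ref{s:app} gives the rate for the extended Airy sheet, which needs no minimization over intermediate times, and solves a two-point problem for all $N$.

The proof in \cite{DDV} uses independence along well-separated paths. When $N\to\infty$ the paths are dense at the macroscopic scale, and we replace this step by a joint exponential moment bound in many directions (Proposition \ref{p:moment}). That bound produces the trace. The other main task is to approximate a limit metric by networks whose cost is close to its trace. We do this by convex duality and by an explicit microscopic web that realizes any polyhedral local behaviour (Lemma \ref{l:web}). The proof does not use the theorem of \cite{DDV}, but unlike theirs it relies on the integrable structure of Brownian last passage percolation.

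\subsection*{Earlier work}

The closest work is \cite{DDV}. From it we take the planted networks and the plan of deriving the lower bound from a bound on cones together with the upper bound. Das and Tsai \cite{DT} used that theorem to find the rate function of the Airy process. Their argument uses entropy production for Burgers' equation, as does the TASEP result of Quastel and Tsai \cite{QT}, and the trace is a relative of that quantity. Spivak \cite{Sp} studied one-point deviations of the geodesic. Metric-level principles for lattice models are due to Verges \cite{V1,V2} and Agarwal \cite{Ag}. All of these concern single paths. For several paths, De Luca and Le Doussal \cite{DL} studied one-point tails of mutually avoiding polymers, and \cite{BGHH} found the fluctuation exponents of a growing number of disjoint paths. We know of no earlier metric-level principle for disjoint paths.

Our moment bound is modelled on the identity of Rains, as proved by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, combined with multi-line couplings like those of \cite{FS}. The interpolation \eqref{e:interp} is the Lov\'asz extension of discrete convex analysis \cite{Mu}. The web is a planar section of the Voronoi tiling of a lattice of integer flows \cite{BHN}, and its geometry was suggested by KP soliton graphs \cite{KW}.

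\subsection*{Organization}

Sections \ref{s:prelim} and \ref{s:moment} contain the probabilistic estimates. Section \ref{s:top} proves compactness, and Section \ref{s:dual} develops duality for limit metrics. Section \ref{s:plant} proves the lower bound at finite networks. Section \ref{s:approx} approximates limit metrics by networks, and Section \ref{s:end} completes the proofs.

\section{Applications}\label{s:app}

\begin{corollary}
The restriction of $\cL_{n,N}$ to inputs with $(s,t)=(0,1)$ satisfies a large deviation principle at speed $nN$. The rate of $f$ is $\cT_{0,1}(f)$ if $f$ is the restriction of a finite-rate metric, and is infinite otherwise.
\end{corollary}

\begin{proof}
Use the contraction principle. Every extension $e$ of $f$ has $I(e)\ge\cT_{0,1}(f)$. If some extension has finite rate, apply Proposition \ref{p:approx} to larger and larger parts of a dense sequence of inputs with times $0,1$. A subsequential limit of the resulting networks is an extension of $f$ with rate at most $\cT_{0,1}(f)$.
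\end{proof}

\begin{example}
Let $a>0$. If $e(\delta_0,0;\delta_{\pm1},1)\ge a$ for both signs, then $X_p(0,1)\ge(a+|p|-p^2/4)_+$. Integrating gives
\[
I(e)\ge\iota(a):=\tfrac43+2a+\tfrac43(1+a)^{3/2}.
\]
This is the cost of the Y-shaped network that was found by direct optimization in \cite[Example 2.3]{DDV}. Give that network capacity $1$. Since $\iota$ is continuous, Theorem \ref{t:main} shows that
\[
\PP\big(\cL_{n,N}(\delta_0,0;\delta_{y},1)\ge a\text{ for }y=\pm1\big)=e^{-(\iota(a)+o(1))nN}.
\]
\end{example}

\section{Preliminaries}\label{s:prelim}

Constants $c,C>0$ may change from line to line. We use the following results from \cite[Theorems 1.4--1.7, Corollary 1.9]{DZ}.
\begin{enumerate}
\item[(E1)] The extended landscape is continuous and satisfies the reverse triangle inequality. Almost surely, its value at every integer input is attained by a disjoint tuple of paths. It inherits the translation, shear and scaling symmetries of $\cL$.
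\item[(E2)] Jointly in $k$, $\cL(k\delta_0,0;k\delta_0,1)$ has the law of $A_1+\dots+A_k$, where $A_1>A_2>\cdots$ is the Airy point process.
\item[(E3)] Let $B[\mathbf x\to\mathbf y]$ be the last passage value of $k$ disjoint paths across $m=\lfloor t\mu^3\rfloor+1$ independent Brownian motions of variance $2$. As $\mu\to\infty$,
\[
B[\mathbf x\to\mathbf y+t\mu/2]-2kt\mu^2-2\mu\sum_i(y_i-x_i)\ \longrightarrow\ \cL(\mathbf x,0;\mathbf y,t)
\]
in law. The convergence holds jointly over inputs, including their translates in time.
\end{enumerate}
Brownian last passage values are limits of increasing functions of independent increments. So by (E3), any finitely many values of $\cL_{n,N}$ are positively associated. We also use \cite[Corollary 10.7]{DOV}, which implies the following.
\begin{enumerate}
\item[(E4)] For a compact set $U$ of single-path inputs, $\PP(\sup_U|\cL-d|>a)\le Ce^{-ca^{3/2}}$. On bounded sets of single-path inputs, $\cL-d\to0$ uniformly as $t-s\to0$.
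\end{enumerate}
The triangle inequality and continuity pass to the interpolation \eqref{e:interp}, and $d(u)=\int d(u^\theta)d\theta$.

\begin{lemma}\label{l:concave}
Almost surely, $\cL(\alpha,s;\beta,t)$ is concave in $(\alpha,\beta)$ for all $s<t$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be integer inputs with average $\bar u$. Superimpose optimal tuples for them, and sort the paths pointwise into $\sigma_1\le\sigma_2\le\cdots$. Crossing geodesics gives the quadrangle inequality for $\cL$. Hence sorting does not decrease the sum of $\cL$ along any partition, and so it does not decrease the total length.

No point of $\R\times(s,t)$ lies on more than $m$ paths, so each residue class of indices modulo $m$ is a disjoint tuple. The endpoints of these tuples are $\bar u^\theta$ for $\theta=0,\frac1m,\dots,\frac{m-1}m$. Thus $m^{-1}\sum\cL(u_i)\le\cL(\bar u)$. By sampling and continuity, the same holds for every bounded mixture of integer inputs. Concavity follows, since each $\cL(u)$ is the mean of $\cL$ over such a mixture with mean $u$.
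\end{proof}

\begin{lemma}\label{l:airy}
\textup{(a)} If $a\ge Ck^{2/3}$, then $\PP(A_k<-a)\le e^{-ca^3}$.

\textup{(b)} If $k=o(n)$ and $\rho_1\ge\dots\ge\rho_k\ge0$ are uniformly bounded, then
\[
\log\PP(A_i\ge n^{2/3}\rho_i\text{ for all }i\le k)\ge-\tfrac43n\sum_i\rho_i^{3/2}-o(kn).
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{RRV}, the $-A_i$ are the Dirichlet eigenvalues of the form $\int(g'^2+xg^2)dx+\sqrt2\int g^2dB$ on $\R_+$, with $B$ a standard Brownian motion. We use the test function method of that paper with many functions at once. For $L^2$-normalized functions with disjoint supports, the values of the form are independent Gaussians. By the min-max principle, the $i$th smallest of these values is at least $-A_i$.

(a) Place $M\asymp a^{3/2}$ disjoint translates of a bump of width $Ca^{-1/2}$ in $[0,a/4]$. Each value has mean at most $a/2$ and variance $O(a^{1/2})$, so it exceeds $a$ with probability at most $e^{-ca^{3/2}}$. If $k\le M/2$ and $A_k<-a$, then at least $M/2$ values exceed $a$. This has probability at most $2^Me^{-cMa^{3/2}}$.

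(b) We may increase the $\rho_i$ slightly so that they are bounded below. Let $g$ be a normalized, smooth, compactly supported approximation of $\operatorname{sech}/\sqrt2$, so that $\int g'^2$ and $\int g^4$ are close to $1/3$. With $a_i=n^{2/3}\rho_i$, place disjoint translates of the functions $a_i^{1/4}g(\sqrt{a_i}\,x)$ side by side. They occupy a length $O(kn^{-1/3})=o(n^{2/3})$. The $i$th value has mean about $a_i/3$ and variance about $2\sqrt{a_i}/3$. So it is below $-a_i$ with probability at least $\exp(-(\frac43+\delta)a_i^{3/2})$, with $\delta$ as small as we like.
\end{proof}

\begin{proposition}\label{p:uniform}
Fix an integer $R$ and $b>0$. There is $C$ such that for large $n$, with probability at least $1-e^{-bnN}$, both of the following hold.
\begin{enumerate}
\item[(a)] $\cL_{n,N}\ge d-1/R$ on $B_R$.
\item[(b)] For all inputs with $|u|\le R$ and $s,t\in[-R,R]$,
\[
\cL_{n,N}(u)-d(u)\le C(t-s)^{1/4}\Big(\int(1+|x|)\,d(\alpha+\beta)\Big)^{1/3}.
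\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Using the optimal coupling, write $u$ as a mixture of inputs $|u|(\delta_x,s;\delta_y,t)$. By concavity, it suffices to bound $L^k:=k^{-1}\cL_n(k\delta_x,s;k\delta_y,t)$ from below for $k\le RN$.

Fix a small $\delta$. Call $(x,s;y,t)$ a grid input if $[s,t]\subset[-R,R]$ is a dyadic interval, of length $\tau$ say, and $x,y\in[-2R,2R]$ are multiples of $\delta\tau/4$. There are $O(\tau^{-3})$ of these for each $\tau$. By (E2) and Lemma \ref{l:airy}(a), each satisfies $L^k\ge d-\delta\tau^{1/4}$ except with probability $\exp(-c\delta^3n^2\tau^{-1/4})$. So all of them do, for all $k\le RN$, except with probability $e^{-c'n^2}$.

For a general $(x,s;y,t)$, take the Whitney decomposition of $(s,t)$ into dyadic intervals. There are boundedly many of each length, and neighbours differ in length by a factor of at most $2$. At each division time, round the position of the straight line from $(x,s)$ to $(y,t)$ to a multiple of $\delta$ times the shorter adjacent length. This gives a chain of grid inputs whose $d$-values sum to $d(x,s;y,t)-O(\delta^2(t-s))$. The triangle inequality and continuity give $L^k\ge d-C\delta(t-s)^{1/4}$, which proves (a).

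(b) Let $Y$ be the supremum, over single-path inputs with $s,t\in[-R,R]$, of
\[
\psi=\Big(\frac{(\cL_n-d)_+}{(t-s)^{1/4}(1+|x|+|y|)^{1/3}}\Big)^{3/2}.
\]
The inputs with $t-s\asymp2^{-j}$ and $1+|x|+|y|\asymp2^i$ are covered by $(Cn2^{i+|j|})^C$ images of a fixed compact set under the symmetries of $\cL$. By (E4), on each image $\psi$ exceeds $a$ with probability at most $C\exp(-cna2^{j/8+i/2})$. Hence $\PP(Y>a)\le e^{-cna}$ for $a\ge1$ and large $n$. For independent copies $Y_i$ and large $C$, it follows that
\[
\PP\Big(\sum_{i\le RN}Y_i>CN\Big)\le e^{-(b+1)nN}.
\]

We claim that the best constant in (b) is stochastically at most $(N^{-1}\sum_{i\le RN}Y_i)^{2/3}$. By Jensen's inequality and continuity, it suffices to consider finitely many $u$ with $Nu$ integer. By (E3), we may then work in Brownian last passage percolation with jump times restricted to a fine grid. For a path $\pi$, let $\psi(\pi)$ be the expression above with the normalized weight of $\pi$ in place of $\cL_n$. By H\"older's inequality, the best constant is at most $(N^{-1}\max\sum_i\psi(\pi_i))^{2/3}$. The maximum is over tuples of at most $RN$ disjoint paths with the relevant endpoints.

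Now use the splitting argument of van den Berg and Kesten \cite{BK}. One at a time, replace each Gaussian increment by independent copies, with the $i$th path reading the $i$th copy. A disjoint tuple reads the increment at most once. So, given all the other variables, the event that the maximum exceeds a given level is a union over $i$ of events that the $i$th copy exceeds a threshold. Splitting can only increase its probability. When all increments are split, the maximum is bounded by a sum of independent single-path maxima. This proves the claim.
\end{proof}

The chaining in (a), with the Borel--Cantelli lemma in place of the union bound, shows that $(\cL_{n,N}-d)_-\to0$ uniformly on $B_R$ as $t-s\to0$, for fixed $n$ and $N$. The positive part does the same by (E4). Hence $\cL_{n,N}\in\cE$ almost surely.

\section{A joint moment bound}\label{s:moment}

\begin{proposition}\label{p:moment}
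Let $J_1<\dots<J_q$ be disjoint compact intervals. There is $C$, depending only on these intervals, with the following property. Let $u_1,\dots,u_q$ be integer inputs with the same times, with at most $K$ paths in total, and with all final points in an interval of length $A$. Then
\[
\log\EE\exp\Big(\frac12\sum_l\int_{J_l}\big(\cL(u_l)-\ell_p(u_l)\big)dp\Big)\le CK^2\log(2+A/K).
\]
\end{proposition}

\begin{proof}
Write $u_l=(\mathbf x^l,0;\mathbf y^l,t)$, $k_l=|u_l|$ and $J_l=[a_l,b_l]$. Put $c_l=(b_l-a_l)/2$ and $\omega_l=\frac12\int_{J_l}p\,dp$.

We use last passage across a stack of functions, called lines. A disjoint tuple is described by the times $z_{i,a}$ at which path $i$ leaves line $a$, subject to $z_{i,a-1}\le z_{i,a}\le z_{i+1,a-1}$. A path may start at time $-\infty$ on a specified line $f$, with the convention $f(-\infty)=0$.

\emph{Swapping two lines.} Let $f,B$ be consecutive lines, in this order. Put
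\[
V=B-f,\qquad \underline V(y)=\inf_{z\le y}V(z),\qquad Q=V-\underline V,\qquad f'=f+Q,\qquad B'=B-Q.
\]
Suppose that every path meeting these two lines crosses both, except possibly one that starts at $-\infty$ on $f$. Then replacing $(f,B)$ by $(B',f')$, and starting that path on $f'$, does not change the last passage value. This is a form of the Pitman isometry used in \cite{DOV}.

To check it, fix the times at which the paths enter and leave the pair of lines. Where two paths are present, they collect the increments of $f+B=f'+B'$. On a maximal interval $[x,y]$ with one path present, that path may jump at any time. The two optimal values then agree because
\[
\max_{[x,y]}(2\underline V-V)=\underline V(x)+\underline V(y)-\min_{[x,y]}V.
\]
If $x=-\infty$, both values equal $f'(y)$.

Suppose that $f,B$ are independent Brownian motions of variance $2$ with drifts $b>0$ and $0$. By the Burke theorem of O'Connell and Yor \cite{OY}, the increments of $(f',B')$ on $(-\infty,T]$ have the same law as those of $(f,B)$. They are independent of $Q(T)$, which is exponential with rate $b/2$.

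\emph{A comparison.} Take $\mu$ large, and $T$ larger than all the endpoints below. Form a stack of blocks $q,q-1,\dots,1$, in this order. Block $l$ consists of $k_l$ independent Brownian motions of variance $2$ and drift $b_l+2\mu$ that vanish at $T$. Let $h_l(\mathbf x)$ be the last passage value to $\mathbf x$, at the end of the stack, of $k_l$ paths that start at $-\infty$, one on each line of block $l$. It is finite because later blocks have smaller drifts. Define
\[
Z(\mathbf x)=\EE\exp\sum_l\Big(c_lh_l(\mathbf x^l)-(\omega_l+2\mu c_l)\sum_i(x^l_i-T)\Big).
\]
This does not depend on $\mu$.

Append the $m$ driftless lines of (E3) to the stack, and let $h_l^+$ be the new passage values. Concatenation gives $h_l^+(\mathbf y)\ge h_l(\mathbf x)+B[\mathbf x\to\mathbf y]$. On the other hand, we can swap the driftless lines to the front one by one. This shows that, jointly in $l$, $h_l^+$ has the law of $h_l$ plus an independent sum of $mk_l$ exponential variables of rate $(b_l+2\mu)/2$. Each of these has $c_l$th exponential moment $(b_l+2\mu)/(a_l+2\mu)$. With $\tilde{\mathbf y}=\mathbf y+t\mu/2$ and $\Delta^l_i=y^l_i-x^l_i$, we obtain
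\[
\EE e^{\sum_lc_lB[\mathbf x^l\to\tilde{\mathbf y}^l]}\le\frac{Z(\tilde{\mathbf y})}{Z(\mathbf x)}\exp\sum_{l,i}\frac12\int_{J_l}\Big((2\mu+p)\big(\Delta_i^l+\tfrac{t\mu}2\big)+\frac{2m}{2\mu+p}\Big)dp .
\]
The integrand equals $2t\mu^2+2\mu\Delta_i^l+p\Delta_i^l+tp^2/4+o(1)$. By (E3) and Fatou's lemma, it remains to bound $Z$. For this we set $\mu=0$.

\emph{Bounds on $Z$.} Letting each path stay on its starting line until its final time shows that $Z\ge1$.

For the upper bound, first fix all jump times. The sum over $l$ of $c_l$ times the weight of tuple $l$ equals $\sum_f\int_{-\infty}^Tg\,df$, summed over all lines. On a line of block $i$ we have $g=w-c_i$, where $w=\sum_{l\in S}c_l$ and $S\subset\{i,\dots,q\}$ is the set of tuples occupying the line at that time. The logarithm of the exponential moment is the sum over lines of $\int(b_ig+g^2)$. Moreover,
\[
b_ig+g^2+\omega_i=\frac12\int_{a_i}^{a_i+2w}p\,dp\le\sum_{l\in S}\omega_l-c\,|S\setminus\{i\}|.
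\]
Indeed, $[a_i,a_i+2w]$ is obtained by pushing the intervals $J_l$, $l\in S$, together to the left, and this moves each $J_l$ with $l\ne i$ by at least the smallest gap. Now sum over lines and integrate in time. The contribution of these jump times to $Z$ is at most $\exp(-c\sum_\pi D_\pi)$, where $D_\pi$ is the time that path $\pi$ spends outside its own block.

There are at most $K^2$ jump times. Group the configurations according to the unit intervals that contain them. Within a group, $g$ is fixed outside at most $2K^2$ pairs consisting of a line and a unit interval. On these pairs $g$ is bounded and has $O(K^2)$ constant pieces. So the supremum of this part of the integral has mean $O(K^2)$, is an $O(K)$-Lipschitz function of the noise, and is independent of the remaining part. By Gaussian concentration, taking the supremum within a group costs a factor of at most $e^{CK^2}$.

Finally we count groups. If $\pi$ ends at $y$, its jump times outside its own block form a monotone sequence in $[y-D_\pi,y]$. The constraints $z_{i,a}\le z_{i+1,a-1}$ split the jump times of a tuple inside its own block into monotone sequences, each starting when one of its paths leaves the block. So each path $\pi$ accounts for two monotone sequences of at most $K$ terms in an interval of length $A+D_\pi$. Taking $A$ to be an integer, as we may,
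\[
Z(\tilde{\mathbf y})\le e^{CK^2}\Big(C\sum_{D\ge0}e^{-cD}\binom{A+D+K+3}{K}^2\Big)^K\le e^{CK^2\log(2+A/K)} .
\]
The last step uses $\binom{A+D+K+3}K\le\big(C(1+A/K)(1+D/K)\big)^K$ and $\sum_De^{-cD}(1+D/K)^{2K}\le C^K$.
\end{proof}

\begin{corollary}\label{c:ball}
The trace is lower semicontinuous on $\cE$. If $a<\cT(e)$, then $e$ has a neighbourhood $O$ with $\PP(\cL_{n,N}\in O)\le e^{-anN}$ for large $n$.
\end{corollary}

\begin{proof}
By monotone convergence, $\cT$ is the supremum of the continuous functions
\[
\Phi(e)=\frac12\sum_l\int_{J_l}\big(e(u_l)-\ell_p(u_l)\big)dp,
\]
with finitely many disjoint $J_l$ and with inputs $u_l$ having the same times. Apply Proposition \ref{p:moment} with $K=O(N)$ and $A=O(n)$, and use Jensen's inequality in $\theta$. This gives
\[
\log\EE e^{nN\Phi(\cL_{n,N})}\le CN^2\log(2+n/N)=o(nN).
\]
Now use Markov's inequality.
\end{proof}

\section{Topology}\label{s:top}

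Fix $b>0$. By Proposition \ref{p:uniform}, there are constants $C=C(R,b)$ and a slowly increasing sequence $R_n\to\infty$ such that, for large $n$, conditions (a) and (b) hold for all $R\le R_n$ on an event $G_n$ with
\[
\PP(G_n^c)\le e^{-bnN}.
\]
We include in $G_n$ the almost sure properties listed above. A \textbf{good sequence} is a sequence of samples $e_n=\cL_{n,N}(\omega_n)$ with $\omega_n\in G_n$, along some values $n\to\infty$. Let $\cD_b$ be the set of limits of good sequences. This section and the next are deterministic.

Write $|\pi|_{r,r'}$ for the $\cL_n$-length of a path over $[r,r']$, and $|\pi|$ for its total length. Let $\cM_n$ be the convex hull of the measures $N^{-1}\sum_i\delta_{\pi_i}$, where $\pi_1\le\dots\le\pi_k$ are paths of finite length on a given interval that are distinct except at finitely many times. This class is closed under shortening the time interval and, by random thinning, under passing to smaller measures. It is also closed under adding two measures whose paths stay in disjoint sets. By concavity and the triangle inequality,
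\begin{equation}\label{e:mix}
\int|\pi|_{r,r'}\,d\eta\le e_n(\partial_{r,r'}\eta)\quad\text{for }\eta\in\cM_n,\qquad\text{where }\partial_{r,r'}\eta=(\eta_r,r;\eta_{r'},r').
\end{equation}
For each finitely supported input $u$, mixing optimal tuples for the inputs $(Nu)^\theta$ gives $\eta\in\cM_n$ with ends $u$ and $\int|\pi|d\eta=e_n(u)$.

\begin{lemma}\label{l:tight}
Let $\eta_n\in\cM_n$ be built from tuples of at most $RN$ paths. Suppose that $\eta_n$ has ends in $B_R$ and duration at least $1/R$, and that $\int|\pi|d\eta_n\ge-R$. Then, for large $n$, $\int\|\pi\|_\infty^2d\eta_n\le C$ and the measures $\eta_n$ are tight in the uniform norm. For all $\theta\le\eta_n$ and $r<r'$,
\begin{equation}\label{e:sub}
\int|\pi|_{r,r'}\,d\theta\le-\int\frac{(\pi(r')-\pi(r))^2}{r'-r}d\theta+C(r'-r)^{1/4}|\theta|^{1/6}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{p:uniform}(b) to each tuple and use Jensen's inequality. This gives \eqref{e:sub} with the error term $C(r'-r)^{1/4}(\int(2+|\pi(r)|+|\pi(r')|)d\theta)^{1/3}$. Take $\theta=\eta_n$, split the interval at $r$, and use $\int|\pi|d\eta_n\ge-R$. We find that $\int\pi(r)^2d\eta_n\le C$ for all $r$. The Cauchy--Schwarz inequality now gives \eqref{e:sub}.

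Sum \eqref{e:sub} over $2^j$ equal steps. The sum of the squared increments of $\pi$ over these steps then has $\eta_n$-integral at most $C2^{-j/4}$. Dyadic chaining gives the remaining claims.
\end{proof}

\begin{proposition}\label{p:compact}
Every good sequence has a convergent subsequence. Consequently $\cD_b$ is compact, and the distance from $\cL_{n,N}$ to $\cD_b$ tends to $0$ uniformly on $G_n$.
\end{proposition}

\begin{proof}
On $B_R$ we have $|e_n-d|\le C(t-s)^{1/4}|u|^{1/3}+o(1)$. So, by the Arzel\`a--Ascoli argument, it suffices to prove that $e_n(u_n')\ge e_n(u_n)-o(1)$ whenever $u_n,u_n'\to u$ in $B_R$ with $|u|>0$ and $s<t$. We may take $u_n$ finitely supported. Let $\eta_n$ attain $e_n(u_n)$.

Fix small $\lambda,\tau$ and large $M$. Let $\theta$ be $(1-\lambda)\eta_n$ restricted to $\{\|\pi\|_\infty\le M\}$. Replace the paths of $\eta_n-\theta$ by straight lines with the same endpoints, and multiply by a factor $1+o(1)$, to get a measure $\zeta$ with $|\theta|+|\zeta|=|u'_n|$. Then $|\zeta|\le C(\lambda+M^{-2})$.

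Put $r=s+\tau$ and $r'=t-\tau$. Write $\theta+\zeta$ as a convex combination of $\theta/(1-\lambda)\in\cM_n$ and $\zeta/\lambda$. Concavity, \eqref{e:mix} and Proposition \ref{p:uniform}(a) give
\[
e_n(\partial_{r,r'}(\theta+\zeta))\ge\int|\pi|_{r,r'}d\theta-C|\zeta|-o(1).
\]
Next join the initial measure of $u_n'$ to $(\theta+\zeta)_r$. By Proposition \ref{p:uniform}(a), the continuity of $d$ and \eqref{e:sub}, the $e_n$-value of this input is at least the $\theta$-integral of the lengths up to time $r$, minus $C(\tau^{1/4}+|\zeta|)+o(1)$. The same holds after time $r'$. The triangle inequality, followed by \eqref{e:sub} for $\eta_n-\theta$, gives
\[
e_n(u_n')\ge e_n(u_n)-C(\tau^{1/4}+|\zeta|^{1/6})-o(1).
\]
The constant does not depend on $\lambda,\tau,M$, so we are done.
\end{proof}

Every $e\in\cD_b$ is concave, satisfies $e\ge d$, and obeys the triangle inequality. If $N\equiv1$, it also satisfies the interpolation formula in \eqref{e:interp}. For inputs $u,v$ with the same times, concavity gives $e((1-\lambda)u+v)\ge(1-\lambda)e(u)+d(v)$. Hence
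\begin{equation}\label{e:free}
e(u+v)\ge e(u)+d(v).
\end{equation}
A translation at velocity $-p/2$ has $d=\ell_p$. Given inputs on $[s,r]$ and $[r,t]$, extend each to $[s,t]$ by such a translation. Then \eqref{e:free} and the triangle inequality give
\begin{equation}\label{e:super}
X_p(s,r)+X_p(r,t)\le X_p(s,t).
\end{equation}

\subsection*{Flows}

Let $e_n\to e$ be a good sequence with $\cT(e)<\infty$. Let $\eta_n$ be as in Lemma \ref{l:tight}, on a fixed interval $[s,t]$. Along with each path, record its lengths $W(r)=|\pi|_{s,r}$ at $s$, $t$ and all dyadic times in between. By \eqref{e:sub}, the positive parts of the increments of $W$ are uniformly integrable. Since $\int W(t)d\eta_n\ge-R$, each $W(r)$ is bounded in $L^1$. So a subsequence converges weakly to a measure $\eta$ on pairs $(\ga,W)$, which we call a \textbf{flow} of $e$. Countably many flows will always be taken along a common subsequence.

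Write $\Delta W=W(r')-W(r)$ for recorded times $r<r'$. By Fatou's lemma,
\begin{equation}\label{e:fatou}
\int\Delta W\,d\eta\ge\limsup\int\Delta W\,d\eta_n .
\end{equation}
Approximating by finitely supported inputs, we see that every input $u$ has an \textbf{optimal flow}, with ends $u$ and $e(u)\le\int W(t)d\eta$. If $N\equiv1$ and $u$ is integer, we can take this flow to be a sum of $|u|$ unit atoms.

Let $\cP_j$ be the partition of an interval by its endpoints and the points of $2^{-j}\Z$.

\begin{lemma}\label{l:flow}
\textup{(a)} Let $\theta^l\le\eta^l$ for finitely many flows $\eta^l$. Suppose that over $[r,r']$ the graphs of the paths of the different $\theta^l$ lie in disjoint compact sets. Then
\[
\sum_l\int\Delta W\,d\theta^l\le e\Big(\sum_l\partial_{r,r'}\theta^l\Big).
\]
For a single flow, it is enough that $\partial_{r,r'}\theta$ is compactly supported.

\textup{(b)} Under any flow $\eta$, almost every $\ga$ is in $H^1$ and $W$ has bounded variation. Put $\rho=(W'+\ga'^2)_+$. Then $\iint(\ga'^2+\rho^{3/2})\,dr\,d\eta<\infty$, and
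\[
\int\Delta W\,d\eta\le\int\!\!\int_r^{r'}(\rho-\ga'^2)\,dr\,d\eta .
\]
\end{lemma}

\begin{proof}
(a) Approximate $d\theta^l/d\eta^l$ in $L^1$ by continuous functions $f_l\in[0,1]$. Choose them to vanish when $\Delta W$ is large or when the graph leaves a small neighbourhood of the $l$th compact set. Over $[r,r']$, the measure $\sum f_l\eta^l_n$ belongs to $\cM_n$. Pass to the limit in \eqref{e:mix}, and then remove the approximation. The last claim follows by exhaustion and the continuity of $e$.

(b) On each interval of $\cP_j$ put $v_j=\Delta\ga/\Delta r$ and $\varrho_j=(\Delta W/\Delta r+v_j^2)_+$. Apply (a) to the paths with $\varrho_j>(v_j+p/2)^2$. This gives
\[
\Delta r\int\big(\varrho_j-(v_j+p/2)^2\big)_+d\eta\le X_p(r,r').
\]
We integrate in $p$, using the identity
\begin{equation}\label{e:43}
\frac12\int_\R\big(\rho-(v+p/2)^2\big)_+dp=\frac43\rho^{3/2}.
\end{equation}
Summing over intervals with \eqref{e:super} gives $\frac43\iint\varrho_j^{3/2}\le\cT(e)$.

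Now $\iint v_j^2\le\iint\varrho_j-\int W(t)d\eta$ is bounded in $j$, so $\ga\in H^1$ with integrable energy. Also $\sum(\Delta W)_+\le\int\varrho_j$, so $W$ has bounded variation. Hence $\varrho_j\to\rho$ almost everywhere, and in $L^1$ by the $L^{3/2}$ bound. Since $\Delta W\le\int_r^{r'}(\varrho_j-v_j^2)$, the last claim follows.
\end{proof}

\section{Potentials and duality}\label{s:dual}

A \textbf{potential} on a strip or on the plane is a locally bounded Borel function $\ph$ with $\ph(z')-\ph(z)\ge d(z;z')$ whenever $z'$ is later than $z$. A Lipschitz function is a potential if and only if its gradient lies almost everywhere in
\[
\Omega=\{(p,a):a\ge p^2/4\}.
\]
Write $\langle\ph,u\rangle=\int\ph(\cdot,t)d\beta-\int\ph(\cdot,s)d\alpha$. The linear potential $\ph_p(x,t)=px+p^2t/4$ has $\langle\ph_p,u\rangle=\ell_p(u)$.

Along an $H^1$ path, $\ph\circ\bar\ga+\int\ga'^2$ is nondecreasing. So it has an almost everywhere derivative $\lambda_\ph\ge0$. Two paths have the same $\ga'$ and the same $\lambda_\ph$ at almost every time at which they meet. For $\ph_p$ we have $\lambda_\ph=(\ga'+p/2)^2$. The \textbf{gain} of a flow or a network against $\ph$ is the measure on the plane given by
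\begin{align*}
\xi_\eta(\ph)(A)&=\iint\mathbf 1(\bar\ga(r)\in A)\,(\rho-\lambda_\ph)_+\,dr\,d\eta,\\
\xi_\Ga(\ph)(A)&=\kappa\int\sum_{x:(x,r)\in A}\sum_j(\rho_j-\lambda_\ph)_+\,dr .
\end{align*}
By \eqref{e:43}, $I(\Ga)=\frac12\int\xi_\Ga(\ph_p)(\R^2)dp$. Also,
\begin{equation}\label{e:legendre}
F_z(m)=\inf_{\lambda\ge0}\Big(\lambda m+\kappa\sum_j(\rho_j(z)-\lambda)_+\Big).
\end{equation}
Taking $\lambda=\lambda_\ph$ gives, for every Lipschitz potential,
\begin{equation}\label{e:weak}
e_\Ga(u)\le\langle\ph,u\rangle+\xi_\Ga(\ph)(\R\times[s,t]).
\end{equation}

For the rest of this section, fix $e\in\cD_b$ with $\cT(e)<\infty$ and finitely many flows $\eta^l$ of $e$. Let $\Xi(\ph)=\bigvee_l\xi_{\eta^l}(\ph)$ be the smallest measure dominating their gains. Put
\[
X(\ph;r,r')=\sup_{v=(\alpha,r;\beta,r')}\big(e(v)-\langle\ph,v\rangle\big)\ge0 .
\]

\begin{lemma}\label{l:patch}
For every potential $\ph$ on $\R\times[s,t]$,
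\[
\Xi(\ph)(\R\times[s,t])\le\liminf_{j\to\infty}\sum_{[r,r']\in\cP_j}X(\ph;r,r').
\]
In particular, $\Xi(\ph_p)(\R\times[s,t])\le X_p(s,t)$.
\end{lemma}

\begin{proof}
Choose disjoint compact sets $C_l$ such that $\sum_l\xi_{\eta^l}(\ph)(C_l)$ nearly attains the left side. Choose compact sets $U_l$ of paths that carry nearly all of $\eta^l$.

For a dyadic interval $[r,r']$ of $\cP_j$ within the domain of $\eta^l$, let $\theta^l$ be $\eta^l$ restricted to the paths in $U_l$ that meet $C_l$ during $[r,r']$ and have $\Delta W>\Delta(\ph\circ\bar\ga)$. For large $j$, equicontinuity lets us apply Lemma \ref{l:flow}(a). It gives
\[
\sum_l\int\big(\Delta W-\Delta(\ph\circ\bar\ga)\big)\,d\theta^l\le X(\ph;r,r').
\]
The positive parts of the difference quotients converge almost everywhere to $(W'-(\ph\circ\bar\ga)')_+=(\rho-\lambda_\ph)_+$. Sum over intervals and use Fatou's lemma. The last claim follows from \eqref{e:super}.
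\end{proof}

\begin{lemma}\label{l:dual}
For every input $u$ and $\delta>0$ there is a smooth potential $\ph$ on a strip around $\R\times[s,t]$, with bounded first and second derivatives, such that
\[
\langle\ph,u\rangle+\Xi(\ph)(\R\times[s,t])\le e(u)+\delta .
\]
\end{lemma}

\begin{proof}
Choose dyadic times $s^-<s$ and $t^+>t$ within $\ep$ of $s$ and $t$. Round $\alpha,\beta$ to finitely many rational points, moving mass by at most $\min(s-s^-,t^+-t)$. Call the resulting input $u^+=(\alpha^+,s^-;\beta^+,t^+)$. For small $\ep$ we have $e(u^+)\le e(u)+\delta$ and $\ep|u|\le\delta$.

\emph{Step 1: broken routes.} Let $v_1,\dots,v_k$ be finitely supported inputs on the consecutive intervals of a partition of $[s^-,t^+]$. Let $m$ be the sum of the total variation norms of the mismatches between consecutive inputs, and with $u^+$ at the two ends. We claim that
\begin{equation}\label{e:broken}
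\sum_ie(v_i)\le e(u^+)+\delta+Mm,
\end{equation}
where $M$ does not depend on the partition.

Take an optimal flow for each $v_i$. Concatenate them at random, creating or destroying mass at the mismatches. This splits $v_i=v_i'+v_i''$, where $v_i'$ is carried by the trajectories that survive from $\alpha^+$ to $\beta^+$, and $|v_i''|\le m$. By Lemma \ref{l:flow}(a), $e(v_i)\le e(v_i')+e(v_i'')$. The triangle inequality and \eqref{e:free} give $\sum e(v_i')\le e(u^+)+Cm$. Finally, average the inequality $e(v_i'')\le\ell_p(v_i'')+X_p$ over $|p|\le p_0$ and use \eqref{e:super}. This gives
\[
\sum_ie(v_i'')\le p_0^2m(t^+-s^-)/12+\cT(e)/p_0.
\]
Taking $p_0$ large proves \eqref{e:broken}.

\emph{Step 2: a bounded potential.} Consider the functions $\ph$ with values in $[-M,M]$ on the points $(x,r)$ with $x$ rational and $r\in[s^-,t^+]$ dyadic. They form a compact convex set in the product topology. Extend each to all real $x$ by taking upper limits along rationals. In the definition of $X(\ph;r,r')$ it then suffices to use inputs with finite rational support. To see this, sample points from an input and move them to rationals, using the continuity of $e$. So $X(\ph;r,r')$ is lower semicontinuous in $\ph$.

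The expression $\langle\ph,u^+\rangle+\sum_i(e(v_i)-\langle\ph,v_i\rangle)$ is affine and continuous in $\ph$, and concave in $(v_i)$. Its minimum over $\ph$ is $\sum e(v_i)-Mm$. By the minimax theorem \cite{Fan} and \eqref{e:broken}, for each $j$ some $\ph$ satisfies
\begin{equation}\label{e:mm}
\langle\ph,u^+\rangle+\sum_{[r,r']\in\cP_j}X(\ph;r,r')\le e(u^+)+\delta .
\end{equation}
Splitting an optimal flow at an intermediate time and using Lemma \ref{l:flow}(a) shows that $X(\ph;\cdot,\cdot)$ is subadditive. So the closed sets defined by \eqref{e:mm} decrease in $j$, and one $\ph$ works for all $j$.

We have $e\ge d$ for inputs of arbitrarily large mass. Therefore the finiteness of $X(\ph;r,r')$ forces $\ph(z')-\ph(z)\ge d(z;z')$ across each dyadic interval. Chaining along straight lines gives the same inequality for all dyadic times. At other times, define $\ph(z)$ as the supremum of $\ph(o)+d(o;z)$ over points $o$ at earlier dyadic times. This gives a potential bounded by $M$. By Lemma \ref{l:patch},
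\[
\langle\ph,u^+\rangle+\Xi(\ph)(\R\times[s,t])\le e(u)+2\delta.
\]

\emph{Step 3: a Lipschitz potential.} Let $\ph^k(z)=\inf_w(\ph(w)+k|z-w|)$. Only points with $|w-z|\le2M/k$ matter. So for large $k$, on a strip around $\R\times[s,t]$, the function $\ph^k$ is an infimum of translates of $\ph$ plus constants. Hence it is a Lipschitz potential there. The potential inequality between times $s^-,s$ and between times $t,t^+$ gives
\[
\limsup_k\langle\ph^k,u\rangle\le\langle\ph,u^+\rangle+2\ep|u|.
\]

Suppose that $\ga$ and $\ph\circ\bar\ga$ are differentiable at $r$, and that $|w-\bar\ga(r)|=h$ is small. Then
\[
\ph(w)\ge\ph(\bar\ga(r-2h))+d(\bar\ga(r-2h);w)\ge\ph(\bar\ga(r))-Ch .
\]
As $\ph$ is bounded, $\ph^k=\ph$ at $\bar\ga(r)$ for all large $k$. Thus for almost every $r$, $\lambda_{\ph^k}=\lambda_\ph$ eventually. The integrands of the gains lie in $[0,\rho]$, so $\Xi(\ph^k)\to\Xi(\ph)$ in total variation on $\R\times[s,t]$.

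\emph{Step 4: a smooth potential.} Fix a large $k$. The mollifications of $\ph^k$ are potentials and converge uniformly to $\ph^k$. Their derivatives along paths are bounded by $k(1+|\ga'|)$, so they converge weakly in $L^2(\sum_l\eta^l\otimes dr)$ to the derivative of $\ph^k$. By Mazur's lemma, suitable convex combinations converge strongly. Their gains then converge in total variation. This proves the lemma with $5\delta$ in place of $\delta$.
\end{proof}

\section{Planting a network}\label{s:plant}

In this section $\Ga$ is a finite network, of capacity $1$ if $N\equiv1$. Order its paths. Let $\rho_j^\ga(r)=\rho_j(\bar\ga(r))$ if $\ga$ is the first path through $\bar\ga(r)$, and let $\rho_j^\ga(r)=0$ otherwise. Consider the inequalities
\begin{equation}\label{e:chord}
e\big(k\kappa\delta_{\ga(r)},r;k\kappa\delta_{\ga(r')},r'\big)\ge\kappa\int_r^{r'}\Big(\sum_{j\le k}\rho^\ga_j-k\ga'^2\Big).
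\end{equation}
Here $\ga$ is a path of $\Ga$, the times $r<r'$ lie in its domain, and $k$ is at most the number of layers.

\begin{lemma}\label{l:rigid}
If $e\in\cD_b$ satisfies all the inequalities \eqref{e:chord}, then $\cT(e)\ge I(\Ga)$. Equality implies $e=e_\Ga$.
\end{lemma}

\begin{proof}
Assume $\cT(e)<\infty$, and let $e_n\to e$ be a good sequence. For each $\ga$ and $k$, concatenate optimal tuples for the inputs in \eqref{e:chord} over the intervals of $\cP_j$. Let $j\to\infty$ slowly with $n$. By Lemma \ref{l:tight}, we get a flow of mass $k\kappa$ carried by $\ga$. By \eqref{e:fatou} and Lemma \ref{l:flow}(b), it satisfies $\int\rho(r)d\eta\ge\kappa\sum_{j\le k}\rho_j^\ga(r)$ for almost every $r$. Since the layers decrease, the smallest measure dominating the gains of these flows is at least $\xi_\Ga(\ph)$, for every $\ph$.

Lemma \ref{l:dual} and \eqref{e:weak} now give $e_\Ga\le e$. Add to these flows an optimal flow $\eta$ for an arbitrary input $u$. By Lemma \ref{l:patch},
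\[
\cT(e)\ge\frac12\int\big(\xi_\Ga(\ph_p)\vee\xi_\eta(\ph_p)\big)(\R^2)\,dp\ge I(\Ga).
\]
If equality holds, then $\xi_\eta(\ph_p)\le\xi_\Ga(\ph_p)$ for a countable dense set of $p$. Hence $\rho=0$ almost everywhere off the paths of $\Ga$. On a path $\ga$ of $\Ga$, the numbers $(\ga'(r)+p/2)^2$ are dense in $[0,\infty)$. So, for almost every $r$ and all $\lambda\ge0$, the integral of $(\rho-\lambda)_+$ over the paths of $\eta$ through $z=\bar\ga(r)$ is at most $\kappa\sum_j(\rho_j(z)-\lambda)_+$. By \eqref{e:legendre}, the integral of $\rho$ over these paths is at most $F_z(\eta_r\{\ga(r)\})$. Therefore
\[
e(u)\le\iint(\rho-\ga'^2)\,dr\,d\eta\le e_\Ga(u).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:lower}
For $b>I(\Ga)$ we have $e_\Ga\in\cD_b$, and $\cT(e_\Ga)=I(\Ga)$. Every neighbourhood $O$ of $e_\Ga$ satisfies $\PP(\cL_{n,N}\in O)\ge e^{-(I(\Ga)+o(1))nN}$.
\end{proposition}

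\begin{proof}
Fix $j$, a path $\ga$, and an interval of $\cP_j$ of length $\tau$. Let $\bar\rho_l$ be the average of $\rho_l^\ga$ over this interval. The $d$-value of a chord is at least $-\int\ga'^2$. So by (E2), the inequalities \eqref{e:chord} for $\cL_{n,N}$ on this interval hold for all $k$ with at least the probability that
\[
A_i\ge(n\tau)^{2/3}\bar\rho_{l(i)},\qquad l(i)=\lfloor(i-1)/(\kappa N)\rfloor+1,
\]
for all $i$ with $l(i)$ at most the number of layers. Each layer occurs $(1+o(1))\kappa N$ times.

Now use Lemma \ref{l:airy}(b), Jensen's inequality and positive association. The event $U_n$ that \eqref{e:chord} holds for all $\ga$, all $k$ and all intervals of $\cP_j$ has probability at least $e^{-(I(\Ga)+o(1))nN}$. This remains true if $j\to\infty$ slowly with $n$.

Let $\mathcal A$ be the compact set of $e\in\cD_b$ that satisfy \eqref{e:chord}. By the triangle inequality and continuity, all limits of samples from $U_n\cap G_n$ lie in $\mathcal A$. Let $O$ be any open set containing $\{e\in\mathcal A:\cT(e)\le I(\Ga)\}$. By Corollary \ref{c:ball} and compactness, $\mathcal A\setminus O$ has a neighbourhood $O'$ with $\PP(\cL_{n,N}\in O')\le e^{-(I(\Ga)+\delta)nN}$ for some $\delta>0$. For large $n$, on $U_n\cap G_n$ we have $\cL_{n,N}\in O\cup O'$. Hence $\PP(\cL_{n,N}\in O)\ge e^{-(I(\Ga)+o(1))nN}$.

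In particular, $O$ cannot be empty. So some $e\in\mathcal A$ has $\cT(e)\le I(\Ga)$. By Lemma \ref{l:rigid}, the only such $e$ is $e_\Ga$, and equality holds.
\end{proof}

\section{Finite-rate metrics and webs}\label{s:approx}

\begin{proposition}\label{p:approx}
Let $e\in\cD_b$ have finite trace, and let $\delta>0$. Let $u_1,\dots,u_L$ be inputs with times in $[s,t]$, integer if $N\equiv1$. There is a finite network $\Ga$, of capacity $1$ if $N\equiv1$, with
\[
I(\Ga)\le\cT_{s,t}(e)+\delta,\qquad|e_\Ga(u_l)-e(u_l)|\le\delta\quad\text{for all }l.
\]
\end{proposition}

\begin{proof}[Proof for $N\equiv1$]
Take optimal flows $\eta^l$ that are sums of unit atoms $(\ga,\rho)$. For a point $z$ and an integer $m$, consider the largest sum of at most $m$ values of $\rho$ among the paths of a single $\eta^l$ through $z$. Let $F_z$ be the least concave majorant of this function of $m$. Its increments are the layers of a finite network $\Ga$, and $\xi_\Ga(\ph)=\Xi(\ph)$ for all $\ph$.

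Lemma \ref{l:patch} gives $I(\Ga)\le\cT_{s,t}(e)$. Lemma \ref{l:dual} and \eqref{e:weak} give $e_\Ga\le e$. Using $\eta^l$ in the definition of $e_\Ga$ gives $e_\Ga(u_l)\ge e(u_l)$.
\end{proof}

When $N\to\infty$, flows may pass through the same region with different velocities, and they need to share planted paths at a microscopic scale. The next lemma builds the required pattern.

A \textbf{web} is a locally finite family of non-horizontal segments with disjoint interiors, called \textbf{walls}, whose total length in a unit square is uniformly bounded. Each wall has a velocity $v$ and a constant density $\rho$, taken from a finite set. We define its gain and its cost measure as for a network with one layer and capacity $1$. A measure has \textbf{mean} $M$ if its images under $z\mapsto\ep z$, multiplied by $\ep^2$, converge vaguely to $M$ times Lebesgue measure. Write $\nabla^\perp h=(-\partial_th,\partial_xh)$.

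Let $T_l\in\R\times(0,\infty)$ and $w_l\in\R$ be finitely many vectors and numbers, and put
\[
H(P)=\max\big(0,\max_l(w_l-T_l\cdot P)\big),\qquad P\in\Omega .
\]
A \textbf{face} $f$ is a maximal region of $\Omega$ with nonempty interior on which $H$ is affine, say $H=w_f-T_f\cdot P$. Let $\bar h_f$ be the linear function with $\nabla^\perp\bar h_f=T_f$. The face $f_0$ where $H=0$ is the only unbounded one.

\begin{lemma}\label{l:web}
There is a web $\Ga$ with the following properties.
\begin{enumerate}
\item[(a)] Its cost measure has mean $\frac12\int H(p,p^2/4)\,dp$.
\item[(b)] For each face $f$ there is a set of walls on which the measure $(\rho-v^2)dr$ has mean $w_f$. The vector measure $(v,1)dr$ on these walls equals $\nabla^\perp h_f$, where $h_f-\bar h_f$ is bounded.
\item[(c)] For each $P\in\Omega$ there is a Lipschitz potential $\ph_P$, with $\ph_P(z)-P\cdot z$ bounded, whose gain is dominated by a measure of mean $H(P)$. Its Lipschitz constant is bounded in terms of $|P|$ and $\sup\{|P'|:H(P')>0\}$.
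\end{enumerate}
\end{lemma}

\begin{proof}
If $H=0$, take the empty web. Otherwise, the boundaries between faces form a finite plane graph with straight edges. Call its vertices on the parabola $\partial\Omega$ boundary vertices, and write them as $P_i=(p_i,p_i^2/4)$. The faces are convex, so every vertex is connected to a boundary vertex. For a directed edge $PP'$ with face $f$ on its right and $f'$ on its left, the convexity of $H$ gives
\[
(\bar h_f-\bar h_{f'})(z)=\omega_{PP'}\,(P'-P)\cdot z\qquad\text{with }\omega_{PP'}=\omega_{P'P}>0 .
\]

\emph{The walls.} For an integer vector $h=(h_f)$ with $h_{f_0}=0$, define the current $c_h(PP')=h_f-h_{f'}$. Fix a generic antisymmetric function $o$ on directed edges. Let $h(z)$ minimize
\[
Q_z(h)=\sum_{\text{edges}}\frac{\big(c_h(PP')-o(PP')-\omega_{PP'}(P'-P)\cdot z\big)^2}{2\omega_{PP'}} .
\]
This is a nearest lattice point problem for a positive definite form, so $h(z)-\bar h(z)$ is bounded. The differences $Q_z(h)-Q_z(h')$ are affine in $z$. Hence the regions where $h(z)$ is constant form a uniformly locally finite tiling by convex polygons. The walls are the edges of this tiling.

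Give each directed edge the length
\[
\Lambda_h(PP')=\frac{c_h(PP')-o(PP')+\frac12}{\omega_{PP'}} .
\]
A \emph{circuit} is a directed simple cycle in the plane graph obtained by identifying all boundary vertices. A circuit $\pi$ encloses a set $S$ of faces with $f_0\notin S$. Adding a unit current along $\pi$ adds $\pm\mathbf 1_S$ to $h$, and changes $Q_z$ by
\[
\Lambda_h(\pi)-(P_{\rm end}-P_{\rm start})\cdot z.
\]
At a minimizer this change is nonnegative, and we call $\pi$ \emph{tight} if it is zero. Since $o$ is generic, a circuit with $P_{\rm end}=P_{\rm start}$ is never tight, and circuits with different edge sets are tight on different lines.

If $h$ and $h'$ both minimize $Q_z$, decompose $c_{h'}-c_h$ into consistently oriented circuits. By convexity, the total change in $Q_z$ is at least the sum of the changes for the single circuits, with strict inequality if an edge is repeated. So the circuits are distinct and all of them are tight.

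It follows that each wall has a single circuit $\pi$, running from some $P_i$ to some $P_j$ with $p_i<p_j$. The wall lies on a level line of $(P_j-P_i)\cdot z$, so its velocity is $v=-(p_i+p_j)/4$. The set $S$ is the region between $\pi$ and the arc of the parabola from $P_i$ to $P_j$. Crossing the wall from left to right adds $\mathbf 1_S$ to $h$. We give the wall the density $\rho=(p_j-p_i)^2/16$, so that
\begin{equation}\label{e:wall}
\rho-(v+p/2)^2=\tfrac14(p_j-p)(p-p_i).
\end{equation}
For the face $f$ we use the walls with $f\in S$. The measure $(v,1)dr$ on them is $\nabla^\perp h_f$, as required in (b).

\emph{The potentials.} For $P\in\partial\Omega$ let $\ph_P(z)=P\cdot z$. For an interior vertex $P$, let $\ph_P(z)$ be the minimum of $P_k\cdot z+\Lambda_{h(z)}(\sigma)$ over simple paths $\sigma$ from a boundary vertex $P_k$ to $P$ through interior vertices. By the optimality of $h(z)$, these numbers form the largest solution of
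\begin{equation}\label{e:feas}
\ph_{P'}-\ph_P\le\Lambda_{h(z)}(PP')\quad\text{for all directed edges }PP'
\end{equation}
with the prescribed boundary values.

On a wall between $h$ and $h'=h+\mathbf 1_S$, tightness forces equality in \eqref{e:feas} along $\pi$. For an edge $PP'$ of $\pi$ we have $\Lambda_{h'}(P'P)=-\Lambda_h(PP')$. So the solution for $h$ also satisfies the constraints for $h'$, and conversely. Hence $\ph_P$ is continuous. It is piecewise affine with gradients among the $P_k$, so it is a Lipschitz potential. Also $\ph_P-P\cdot z$ is bounded, because each $\Lambda_{h(z)}(PP')-(P'-P)\cdot z$ is bounded.

Let $P\in f$ be a vertex or a point of $\partial\Omega$. We claim that, along any wall,
\begin{equation}\label{e:sign}
\rho-\lambda_{\ph_P}\ge0\ \text{ if }f\in S,\qquad\rho-\lambda_{\ph_P}\le0\ \text{ if }f\notin S.
\end{equation}
For $P\in\partial\Omega$ this follows from \eqref{e:wall}. Let $P$ be an interior vertex. A path $\sigma$ to $P$ that starts on the other side of $\pi$ from $f$ must meet $\pi$. Since \eqref{e:feas} is an equality along $\pi$, we can replace the initial part of $\sigma$ by an initial part of $\pi$ without increasing its value. So along the wall, $\ph_P$ is a minimum of functions $P_k\cdot z+\text{const}$. Here $p_k\in[p_i,p_j]$ if $f\in S$, and $p_k\notin(p_i,p_j)$ if $f\notin S$. Now \eqref{e:wall} gives \eqref{e:sign}.

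\emph{The means.} On the walls with $f\in S$, let $W_f$ be the measure $(\rho-v^2)dr$, and let $D_f\ph$ be the measure given by the derivative of $\ph$ along the walls. By \eqref{e:sign},
\[
\xi_\Ga(\ph_P)=W_f-D_f\ph_P .
\]
The current $\nabla^\perp h_f$ is divergence-free with mean $T_f$, and $\ph_P-P\cdot z$ is bounded. Integrating by parts shows that $D_f\ph_P$ has mean $T_f\cdot P$. So $W_f$ has mean $w_f$ if and only if $\xi_\Ga(\ph_P)$ has mean $H(P)$. The first statement is trivial for $f_0$. Adjacent faces share a vertex, so both statements hold for all $f$ and all such $P$. This proves (b), and (a) follows from \eqref{e:43}.

Every point of a bounded face is a convex combination of vertices and points of $\partial\Omega$ in that face. Since the gain is convex in $\ph$, the same combination of potentials proves (c) there. For $P\in f_0$, move down to a point $P'$ on $\partial\Omega$ or on a bounded face. Then $H(P')=0$, and we add a nonnegative multiple of $t$ to $\ph_{P'}$, which does not increase the gain.
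\end{proof}

\begin{proof}[Proof of Proposition \ref{p:approx} for $N\to\infty$]
We allow errors that are fixed multiples of $\delta$. Write $[s_l,t_l]$ for the time interval of $u_l$. Take optimal flows $\eta^l$, and for each $u_l$ take a potential $\ph^l$ from Lemma \ref{l:dual}. By Proposition \ref{p:lower}, the metrics of finite networks with bounded cost lie in a compact set. So they are equicontinuous. It therefore suffices to prove the lower bound on $e_\Ga$ at inputs close to $u_l$.

For $T=(j,m)$ with $m>0$, write $\mathsf k(T)=j^2/m$, and put $\mathsf k(0)=0$. This kinetic energy is convex and homogeneous, hence subadditive.

\emph{Smoothing.} Restrict $\eta^l$ to paths with $\|\ga\|_\infty\le M$. Integrate $(\ga',1)dr$, $\rho\,dr$ and $(\rho-\ga'^2)dr$ along these paths to get three measures on the plane. Convolve them with a smooth kernel supported in a ball of radius $\sigma$. Call the resulting smooth, compactly supported functions $T_l=(j_l,m_l)$, $g_l$ and $w_l$. Then $w_l+\mathsf k(T_l)\le g_l$, and $g_l=0$ where $m_l=0$. The field $T_l$ is divergence-free in the strip $\Sigma_l=\R\times[s_l+\sigma,t_l-\sigma]$. For $M$ large and then $\sigma$ small, its ends are as close to $u_l$ as we need, and
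\[
\int_{\Sigma_l}w_l\ge e(u_l)-\delta .
\]

Put $H(z,P)=\max(0,\max_l(w_l(z)-T_l(z)\cdot P))$. For a smooth potential $\ph$, the function $H(z,\nabla\ph(z))$ is at most the convolution of $\Xi(\ph)$ with the kernel, up to an error of integral $O(\sigma)$. The error vanishes if $\ph$ is linear. By Lemmas \ref{l:patch} and \ref{l:dual}, for small $\sigma$,
\begin{equation}\label{e:H}
\frac12\iint H(z,\nabla\ph_p)\,dz\,dp\le\cT_{s,t}(e),\qquad\langle\ph^l,u_l\rangle+\int_{\R\times[s_l,t_l]}H(z,\nabla\ph^l)\,dz\le e(u_l)+2\delta .
\end{equation}

\emph{The network.} Choose $m_0>0$ such that $\int_{\{m_l\le m_0\}}g_l\le\delta$ for all $l$. We then choose, in this order, a small margin $\vartheta$, a fine grid of open squares $Q$ with centres $z_Q$, smooth cutoffs $\chi_Q\in[0,1]$, and a small $\ep$. The cutoff $\chi_Q$ is compactly supported in $Q$ and equals $1$ on nearly all of $Q$.

Let $H_Q$ be defined like $H(z_Q,\cdot)$, but using only the indices with $m_l(z_Q)\ge m_0$. The sets $\{H_Q>0\}$ lie in a bounded region that does not depend on the grid. Take the web of Lemma \ref{l:web} for $H_Q$, shrink it by the factor $\ep$, and keep the part inside $Q$. Let $\Ga$ be the union of these pieces, with capacity $\ep$. By Lemma \ref{l:web}(a) and \eqref{e:H}, $I(\Ga)\le\cT_{s,t}(e)+\delta$.

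\emph{The upper bound on $e_\Ga(u_l)$.} Let $P_Q=\nabla\ph^l(z_Q)$. Let $\psi_Q(z)=\ph_{P_Q}(z)-P_Q\cdot z$, with $\ph_{P_Q}$ given by Lemma \ref{l:web}(c) for $H_Q$. Put
\[
\ph(z)=\ph^l(z)+\vartheta t+\sum_Q\chi_Q(z)\,\ep\psi_Q(z/\ep).
\]
In $Q$, the gradient of $\ph$ is $(1-\chi_Q)P_Q+\chi_Q\nabla\ph_{P_Q}(z/\ep)+(0,\vartheta)$, up to an error much smaller than $\vartheta$. The first two terms give a point in a fixed bounded subset of $\Omega$. So $\ph$ is a potential.

Where $\chi_Q=1$, the margin $\vartheta$ ensures that the gain against $\ph$ is at most the gain against the rescaled $\ph_{P_Q}$. On the rest of $Q$ the gain is at most the measure $\ep\rho\,dr$ on the walls, which is small for a suitable cutoff, uniformly in small $\ep$. Lemma \ref{l:web}(c), \eqref{e:weak} and \eqref{e:H} now give $e_\Ga(u_l)\le e(u_l)+C\delta$.

\emph{The lower bound on $e_\Ga(u_l)$.} We modify $T_l$ in the squares $Q\subset\Sigma_l$ with $m_l(z_Q)\ge m_0$. For such a square, $w_l(z_Q)-T_l(z_Q)\cdot P\le H_Q(P)$ on $\Omega$. By the minimax theorem, there are convex weights $\theta_f$ on the faces of $H_Q$ such that this inequality holds with $\sum\theta_f(w_f-T_f\cdot P)$ on the right. Put $T_Q=T_l(z_Q)-\sum\theta_fT_f$. Minimizing over $P\in\Omega$ shows that $T_Q$ is zero or has positive second coordinate, and that
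\[
w_l(z_Q)\le\sum_f\theta_fw_f-\mathsf k(T_Q).
\]

With $\chi=(1-\vartheta)\chi_Q$, add to $T_l$ the divergence-free field
\[
\nabla^\perp\Big(\chi(z)\sum_f\theta_f\,\ep(h_f-\bar h_f)(z/\ep)\Big).
\]
In $Q$ the result is the sum of three parts:
\[
\chi\sum_f\theta_f\nabla^\perp\big(\ep h_f(z/\ep)\big),\qquad\chi T_Q,\qquad T_l(z)-\chi T_l(z_Q)+O(\ep).
\]
The first part lives on the walls and has mass at most $\ep$ on each, which is within capacity. By Lemma \ref{l:web}(b), its reward minus its energy tends to $\int\chi\sum\theta_fw_f$ as $\ep\to0$. The second part has energy $\int\chi\,\mathsf k(T_Q)$. Since $1-\chi\ge\vartheta$, the third part has second coordinate at least $(1-\chi)m_0/2$ and first coordinate $O(1-\chi)$. So its energy is $O(\int_Q(1-\chi))$.

Thus the reward minus the energy in $Q$ is at least $\int_Q\chi\,w_l(z_Q)-C\int_Q(1-\chi)-o(1)$, where $C$ does not depend on $\vartheta$ or on the grid. On the rest of $\Sigma_l$ it is at least $\int(w_l-g_l)$, and there $\int g_l\le2\delta$ once the grid is fine. The total is at least $e(u_l)-C\delta$.

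The modified field solves the continuity equation with nonnegative mass and finite energy, and it has the same ends as $T_l$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, it comes from a measure on $H^1$ paths with the same time marginals and the same energy. Using this measure in the definition of $e_\Ga$ completes the proof.
\end{proof}

\section{The large deviation bounds}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The rate function.} By its definition, $I$ is lower semicontinuous. By Proposition \ref{p:lower}, $\{I<b\}\subset\cD_b$, so the sub-level sets of $I$ are compact. By \eqref{e:holder}, $I$ vanishes only at $d$. Since $\cT$ is lower semicontinuous and $\cT(e_\Ga)=I(\Ga)$ for finite networks, we have $I\ge\cT$.

Let $e\in\cD_b$ have finite trace. Apply Proposition \ref{p:approx} to larger and larger parts of a dense sequence of inputs, integer if $N\equiv1$. This gives finite networks $\Ga_k$ with $\limsup I(\Ga_k)\le\cT(e)$. By Proposition \ref{p:lower}, the metrics $e_{\Ga_k}$ are precompact, and every limit agrees with $e$ on the dense sequence. When $N\equiv1$, both the limit and $e$ satisfy the interpolation formula. So $e_{\Ga_k}\to e$ in either case. Hence $I=\cT$ on every $\cD_b$, and in particular wherever $I$ is finite.

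\emph{The lower bound.} If $e\in A^\circ$ has finite rate, there is a finite network with $e_\Ga\in A^\circ$ and $I(\Ga)\le I(e)+\delta$. Apply Proposition \ref{p:lower}.

\emph{The upper bound.} Let $a<\inf_{\bar A}I$ and $b>\max(a,0)$. On the compact set $\bar A\cap\cD_b$ we have $\cT=I>a$. Cover this set by finitely many neighbourhoods from Corollary \ref{c:ball}. The rest of $\bar A$ is a closed set disjoint from $\cD_b$. By Proposition \ref{p:compact}, $\cL_{n,N}$ avoids it on $G_n$ for large $n$. So $\PP(\cL_{n,N}\in\bar A)\le Ce^{-anN}+e^{-bnN}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure}]
Let $\Ga$ be a network of capacity $1$, and let $\Ga_k$ consist of its first $k$ layers on its first $k$ paths. Then $I(\Ga_k)\uparrow I(\Ga)$. H\"older's inequality for the omitted part shows that $e_{\Ga_k}\uparrow e_\Ga$ uniformly on each $B_R$. Hence $e_\Ga\in\cE$ and $I_1(e_\Ga)\le I(\Ga)$. On the other hand,
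\[
I_1(e_\Ga)\ge\cT(e_\Ga)\ge\cT(e_{\Ga_k})=I(\Ga_k)\qquad\text{for all }k.
\]

Conversely, suppose that $I_1(e)<\infty$. Take optimal flows for a dense sequence of integer inputs $u_l$. Let $\Ga_L$ be the network built from the first $L$ flows in the proof of Proposition \ref{p:approx}. Then $I(\Ga_L)\le\cT(e)$, and $e_{\Ga_L}\le e$ with equality at $u_1,\dots,u_L$.

The functions $F_z$ of these networks increase with $L$. The increments of their limit are the layers of a network $\Ga$ of capacity $1$, and $I(\Ga)\le\cT(e)$ by Fatou's lemma. By monotone convergence, $e_\Ga=\sup_Le_{\Ga_L}$, so $e_\Ga(u_l)=e(u_l)$ for all $l$. Both metrics have finite rate, so both are continuous and satisfy the interpolation formula. Therefore $e=e_\Ga$.
\end{proof}

\end{document}
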